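\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{operation}{Operation}
\newtheorem{reduction}{Reduction rule}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\df}{def}

\title{Pruning rules for {\sc Edge Colouring}:\\ split graphs and graphs of small treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the following question: when can a pendant part of a graph be pruned, in such a way that an optimal edge-colouring can be recovered afterwards?
Ducoffe and Popa answered the analogous question for {\sc Maximum Matching}.
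They put a module in normal form, record postponed decisions as virtual edges, and repair the solution by local exchanges.
We give pruning rules in a similar spirit for {\sc Edge Colouring}, and we apply them to two open problems.

First, every graph of treewidth $k$ and maximum degree $\Delta \geq k + 3\sqrt{k/2} + 3$ has chromatic index $\Delta$.
The best previous bound known to us is $\Delta \geq 2k-1$.
Bruhn, Gellert and Lang conjectured that $\Delta \geq k+\sqrt{k}$ suffices, which would be tight.
Our theorem determines the threshold to be $k + \Theta(\sqrt{k})$, but it does not give their constant.

Second, we settle the classification of split graphs.
A split graph needs $\Delta+1$ colours if and only if the closed neighbourhood of some vertex is overfull, as conjectured by de Figueiredo, Meidanis and de Mello.
Unlike the recent results on the Overfull Conjecture, this holds for graphs of every order and every maximum degree.
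\end{abstract}

\section{Introduction}\label{sec:intro}

{\em When can the edges of a graph of maximum degree $\Delta$ be partitioned into $\Delta$ matchings?}
By Vizing's theorem, $\Delta+1$ matchings always suffice~\cite{Viz64}.
A graph is {\em Class~1} if $\Delta$ matchings suffice, and {\em Class~2} otherwise.
Telling the two classes apart is NP-complete~\cite{Hol81}, and the problem has also resisted on some very restricted families of graphs~\cite{GLPR19,Joh85}.
The simplest obstruction is a counting one.
A vertex-subset $W$ is {\em overfull} if it induces more than $\Delta\lfloor |W|/2\rfloor$ edges, and a graph with such a subset is Class~2.
We consider two settings in which this is conjectured to be the only obstruction, and we approach both by pruning.

\subsection{Related work}

\paragraph{\sc Treewidth.}
Vizing proved that $k$-degenerate graphs with $\Delta \geq 2k$ are Class~1~\cite{Viz65}, and this applies to graphs of treewidth $k$.
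Bruhn, Gellert and Lang conjectured that, for treewidth $k$, the condition $\Delta \geq k+\sqrt{k}$ is enough~\cite{BGL18}.
They showed that it excludes overfull sets and that it cannot be weakened.
For actual colourings they improved Vizing's bound to $\Delta \geq 2k-1$, for $k \geq 4$.
We know of no better bound for general $k$.

\paragraph{\sc Split graphs.}
A graph is {\em split} if its vertices can be partitioned into a clique and an independent set.
Their chromatic index is one of the open entries in Johnson's 1985 column~\cite{Joh85}.
De Figueiredo, Meidanis and de Mello conjectured that a chordal graph, and so in particular a split graph, is Class~2 only if some closed neighbourhood is overfull~\cite{FMM00}.
For split graphs this is known when $\Delta$ is odd~\cite{CFK95}, when there is a universal vertex~\cite{Pla81}, and in some further special cases~\cite{AMM15,OMS98}.

\paragraph{\sc The Overfull Conjecture.}
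Chetwynd and Hilton conjectured that every Class~2 graph of order $n$ with $\Delta > n/3$ has an overfull set.
They proved it for $\Delta \geq n-3$~\cite{ChH89}.
After the advances in~\cite{CMS26,Sha23}, Chen, Folz and Shan recently proved it for all sufficiently large $n$, and even with a degree bound of about $n/4$~\cite{CFS26}.
Together with Vizing's adjacency lemma, their theorem can be used to classify the split graphs whose maximum degree is sufficiently large.
It leaves the other degrees open.
It also does not address the treewidth question, where $n$ can be arbitrarily large compared with $\Delta$.

\paragraph{\sc Pruning.}
Pendant parts are also pruned in the work of Ducoffe and Popa on {\sc Maximum Matching}~\cite{DuP18}.
They extend the classical rules for pendant vertices and twins to whole modules, which they remove one at a time along an ordering.
The interior of a module is first replaced by a normal form, which depends only on its order and its matching number.
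A pendant module is then removed, and the decisions that cannot yet be taken are stored as virtual edges.
Once the smaller instance is solved, a post-processing step turns the virtual edges into real ones by exchanges along alternating paths.

\subsection{Our contributions}

We develop pruning rules in a similar spirit for $\Delta$ matchings at once.
The parts that we prune need not be modules: it is enough that they have a small closed neighbourhood.
Our normal form makes the neighbourhoods in such a part nested, by replacing some of its edges with virtual ones.
Whether a vertex can then be removed is decided by a single number, the total degree deficiency of the part.
Applying this rule along an elimination ordering gives our first result.

\begin{theorem}\label{thm:tw}
Every graph of treewidth at most $k$ and maximum degree $\Delta \geq k+3\sqrt{k/2}+3$ is Class~1.
\end{theorem}

Thus the largest value of $\Delta-k$ over the Class~2 graphs of treewidth $k$ is $\Theta(\sqrt{k})$, whereas the previous upper bound was linear in $k$.
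We fall short of the conjecture in~\cite{BGL18} by a factor $3/\sqrt{2} \approx 2.12$ in front of $\sqrt{k}$.
We do reach the conjectured bound for graphs with a vertex cover of size $k$, a class that contains the extremal examples.

Our second result proves the conjecture of~\cite{FMM00} for all split graphs.

\begin{theorem}\label{thm:split}
A split graph is Class~2 if and only if the closed neighbourhood of one of its vertices is overfull.
\end{theorem}

Three classical ingredients appear in the proofs.
Our normal form is obtained by Kelmans' operation~\cite{Kel81}.
The exchange that undoes it is the row-cycle switch of Latin squares, and it can also be seen as a two-vertex case of Hilton's detachment method~\cite{Hil84}.
Finally, we use Vizing's argument that three vertices cannot all be ends of one two-coloured path~\cite{Viz64}.
Our contribution is to combine them into pruning rules.

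\bigskip
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:normal} describes the normal form.
The pruning rules and Theorem~\ref{thm:tw} are proved in Section~\ref{sec:rules}.
Section~\ref{sec:applications} treats particular graph classes and contains the proof of Theorem~\ref{thm:split}.
Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple.
We write $d(v)$ for the degree of a vertex $v$, and $e(W)$ for the number of edges induced by a subset $W$.
For $T \subseteq V$, the set $N(T)$ consists of the vertices outside $T$ with a neighbour in $T$, and $N[T] = T \cup N(T)$.

\subsection*{Treewidth}

An {\em elimination forest} of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors.
Let $D_v$ consist of $v$ and its descendants, and let $A_v = N_G(D_v)$.
All the vertices of $A_v$ are ancestors of $v$, and
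\begin{equation}\label{eq:child}
A_c \subseteq A_v \cup \{v\} \quad \mbox{for every child } c \mbox{ of } v.
\end{equation}
The {\em width} of the forest is $\max_v |A_v|$.
A graph of treewidth at most $k$ has an elimination forest of width at most $k$.
To obtain one, take a perfect elimination ordering of a chordal supergraph with clique number at most $k+1$, and let the parent of each vertex be its first later neighbour.
If the pathwidth is at most $k$, then the forest can be chosen to be a path rooted at one end.
See~\cite{Bod98} for these standard facts.

\subsection*{Edge Colouring}

An {\em $r$-colouring} gives each edge one of $r$ colours, so that edges with a common end get different colours.
Since pruning may lower the maximum degree, we keep the number of colours as a separate parameter.

\begin{center}
\fbox{\begin{minipage}{.95\linewidth}
\begin{problem}[{\sc Edge Colouring}]\
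\begin{description}
\item[Input:] An integer $r \geq 2$ and a graph $G$ of maximum degree at most $r$.
\item[Output:] An $r$-colouring of $G$, if there is one.
\end{description}
\end{problem}
\end{minipage}}
\end{center}

The {\em deficiency} of a vertex is $\df(v) = r-d(v)$, and we put $\df(T) = \sum_{v \in T}\df(v)$.
A set $W$ is {\em $r$-overfull} if $e(W) > r\lfloor |W|/2\rfloor$.
For graphs of maximum degree at most $r$, this is equivalent to
\begin{equation}\label{eq:overfull}
|W| \mbox{ is odd} \quad \mbox{and} \quad r|W|-2e(W) < r.
\end{equation}

Given a colouring, $M(v)$ is the set of colours {\em missing} at $v$, that is, not used on an edge at $v$.
The edges with two given colours $\alpha,\beta$ form disjoint paths and cycles.
Exchanging $\alpha$ and $\beta$ on one of these components gives another colouring.

We use two known theorems, both of them only in Section~\ref{sec:applications}.

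\begin{theorem}[Vizing~\cite{Viz64}]\label{thm:vizing}
Every graph of maximum degree less than $r$ has an $r$-colouring.
\end{theorem}

\begin{theorem}[Chetwynd and Hilton~\cite{ChH89}]\label{thm:ch}
Every graph of maximum degree $r$, with at most $r+3$ vertices and no $r$-overfull set, has an $r$-colouring.
\end{theorem}

\section{A normal form for pendant sets}\label{sec:normal}

We start with a one-sided relaxation of twins.

\begin{definition}
Let $x,y$ be distinct vertices.
We say that $y$ {\em dominates} $x$ if $N(x) \subseteq N[y]$.
The two vertices are {\em incomparable} if neither dominates the other.
A set is {\em nested} if it contains no incomparable pair.
\end{definition}

Whether or not $x$ and $y$ are adjacent, we have $d(y)-d(x) = |N(y)\setminus N[x]| - |N(x) \setminus N[y]|$.
So, if $x,y$ are comparable and $d(x) \leq d(y)$, then $y$ dominates $x$.
In particular, a vertex of minimum degree in a nested set is dominated by all the other vertices of this set.

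\begin{operation}[{\sc Shift}$(x,y)$, see~\cite{Kel81}]
For every $p \in N(x) \setminus N[y]$, replace the edge $xp$ by the {\em virtual edge} $yp$.
\end{operation}

The result is a simple graph in which $y$ dominates $x$.
Later operations treat virtual edges like any other edges.

\begin{lemma}\label{lem:nested}
Let $x,y$ be incomparable vertices of a set $T$. Then {\sc Shift}$(x,y)$ has the following properties.
\begin{enumerate}
\item It preserves the graph $G \setminus T$, the set $N(T)$, the number $\df(T)$, and the degree of every vertex other than $x$ and $y$.
\item If $T$ is independent, then it stays so.
\item It strictly increases $\sum_{v} d(v)^2$.
\end{enumerate}
Consequently, any set $T$ can be made nested by polynomially many shifts inside $T$.
Throughout this process, the degrees in $T$ are at most $|N[T]|-1$, and at most $|N(T)|$ if $T$ is independent.
\end{lemma}

\begin{proof}
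Each modified edge keeps one end, while its other end moves from $x$ to $y$.
This gives the first two properties.
Let $a = |N(x)\setminus N[y]|$ and $b = |N(y) \setminus N[x]|$, which are both positive.
For some $c \geq 0$, the degrees of $x$ and $y$ change from $c+a$ and $c+b$ to $c$ and $c+a+b$.
So the sum of the squares increases by $2ab$.
Since this sum is at most $|V|^3$, the process terminates within that many steps.
The degree bounds follow from the first two properties.
\end{proof}

\section{Reduction rules}\label{sec:rules}

In this section $r$ is fixed and $G$ has maximum degree at most $r$.
A rule that replaces $G$ by $G^*$ is {\em safe} if $G^*$ has maximum degree at most $r$, and every $r$-colouring of $G^*$ can be turned into an $r$-colouring of $G$ in polynomial time.
We do not ask for the converse, so $G^*$ may be harder to colour than $G$.

\subsection{Virtual edges}

All our post-processing relies on one exchange between two comparable vertices.

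\begin{lemma}\label{lem:transfer}
Let $\varphi$ be an $r$-colouring of a graph $H$ in which $y$ dominates $x$, and let $P \subseteq N(y) \setminus N[x]$.
Let $H_P$ be obtained from $H$ by replacing $yp$ with $xp$ for every $p \in P$.
Then we can compute in polynomial time an $r$-colouring of $H_P$ in which $M(v)$ is unchanged for every $v \notin \{x,y\}$, and every colour that was missing at $y$ is still missing at $y$.
\end{lemma}

\begin{proof}
Let $B = N(x) \cap N(y)$.
We define a digraph on the colours, with an arc from $\varphi(xb)$ to $\varphi(yb)$ for every $b \in B$.
All its in-degrees and out-degrees are at most one.
If the edge $xy$ exists, then its colour is isolated in this digraph.

Let $p \in P$.
Since $p \notin B$, the colour $\alpha_0 = \varphi(yp)$ has in-degree zero.
Hence its component is a directed path $\alpha_0,\alpha_1,\ldots,\alpha_\ell$ with $\ell \geq 0$, which we call the {\em chain} of $p$.
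Let $b_i \in B$ be the vertex that gives the arc from $\alpha_{i-1}$ to $\alpha_i$.
The colour $\alpha_\ell$ has out-degree zero, so it is not used between $x$ and $B$.
It is used on $yb_\ell$ (on $yp$ if $\ell=0$), so it is not the colour of $xy$ either.
As $y$ dominates $x$, there are no other edges at $x$.
Therefore $\alpha_\ell \in M(x)$.

We delete $yp$, we give colour $\alpha_0$ to $xp$, and we exchange the colours of $xb_i$ and $yb_i$ for every $i$:
\[
\begin{array}{c|ccccc}
 & p & b_1 & b_2 & \cdots & b_\ell\\ \hline
x & & \alpha_0 & \alpha_1 & \cdots & \alpha_{\ell-1}\\
y & \alpha_0 & \alpha_1 & \alpha_2 & \cdots & \alpha_\ell
\end{array}
\qquad \longrightarrow \qquad
\begin{array}{c|ccccc}
 & p & b_1 & b_2 & \cdots & b_\ell\\ \hline
x & \alpha_0 & \alpha_1 & \alpha_2 & \cdots & \alpha_\ell\\
y & & \alpha_0 & \alpha_1 & \cdots & \alpha_{\ell-1}
\end{array}
\]
The vertices $p,b_1,\ldots,b_\ell$ keep the same colours.
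The vertex $y$ loses $\alpha_\ell$ and gains nothing, while $x$ gains only $\alpha_\ell$, which it was missing.
Distinct vertices of $P$ have chains with distinct first colours, so these chains are distinct components of the digraph.
We can therefore perform all the exchanges simultaneously.
\end{proof}

\begin{reduction}\label{rule:shift}
Suppose that {\sc Shift}$(x,y)$ leaves $y$ with degree at most $r$.

Let $G^*$ be the result of this operation.
\end{reduction}

This rule is safe.
Indeed, $y$ dominates $x$ in $G^*$, and we recover $G$ by applying Lemma~\ref{lem:transfer} to $H = G^*$ and $P = N_G(x) \setminus N_G[y]$.

\subsection{Dominated vertices}

The next rule lets a vertex use the deficiency of the vertices that dominate it.

\begin{reduction}\label{rule:dominated}
Suppose that every vertex of a set $Y \subseteq V \setminus \{x\}$ dominates $x$, and that $\df(Y \cup \{x\}) \geq r-1$.

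Let $G^* = G \setminus x$.
\end{reduction}

\begin{lemma}\label{lem:dominated}
Reduction rule~\ref{rule:dominated} is safe.
\end{lemma}

\begin{proof}
Starting from an $r$-colouring of $G \setminus x$, we insert the edges at $x$ one by one.
Let $H$ be the spanning subgraph coloured so far, and let $xb$ be the next edge.
Only edges at $x$ are absent from $H$, so every vertex of $Y$ dominates $x$ in $H$.

Let $Z = \{x\} \cup (Y \setminus \{b\})$.
Every vertex $v$ misses at least $\df(v)$ colours, where the deficiency is taken in $G$.
Each of $x$ and $b$ misses at least one more.
Hence
\[
|M(b)| + \sum_{v \in Z}|M(v)| \ \geq \ \df(Y \cup \{x\}) + 2 \ \geq \ r+1,
\]
and two of these sets intersect.
We distinguish three cases.
\begin{enumerate}
\item Some colour $\alpha$ is missing at both $b$ and $x$.
We give this colour to $xb$.

\item Some colour $\alpha$ is missing at both $b$ and a vertex $y \in Y \setminus \{b\}$.
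Since $y$ dominates $x$ in $G$, the edge $yb$ exists, and it belongs to $H$.
Thus $b \in N_H(y) \setminus N_H[x]$.
Lemma~\ref{lem:transfer} with $P = \{b\}$ gives a colouring of $H - yb + xb$ in which $\alpha$ is still missing at $b$ and at $y$.
We put $yb$ back with colour $\alpha$.

\item Otherwise $M(b)$ is disjoint from all the sets $M(v)$ with $v \in Z$, and two distinct vertices $v,v' \in Z$ miss a common colour $\beta$.
Let $\alpha \in M(b)$.
Each of $b,v,v'$ misses exactly one of $\alpha$ and $\beta$, so each is an end of a path in these two colours.
One of $v,v'$, say $v$, is not on the same path as $b$.
We exchange $\alpha$ and $\beta$ on the path of $v$.
Now $\alpha$ is missing at both $b$ and $v$, and Case~1 or Case~2 applies.
\end{enumerate}
In every case we obtain an $r$-colouring of $H+xb$.
\end{proof}

\subsection{Pendant sets}

Combining the two rules, we obtain one that makes no assumption on how the edges at the pruned set are arranged.

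\begin{reduction}\label{rule:pendant}
Suppose that a set $T$ satisfies $|N[T]| \leq r+1$ and $\df(T) \geq r-1$.

Make $T$ nested by shifts inside $T$.
Then let $G^*$ be obtained by deleting a vertex $x$ of minimum degree in $T$.
\end{reduction}

\begin{lemma}\label{lem:pendant}
Reduction rule~\ref{rule:pendant} is safe.
Moreover, with $T^* = T \setminus \{x\}$, we have $G^* \setminus T^* = G \setminus T$ and $N_{G^*}(T^*) \subseteq N_G(T)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nested}, the degrees in $T$ never exceed $|N[T]|-1 \leq r$.
So each shift is an application of Reduction rule~\ref{rule:shift}.
After the last shift, $\df(T)$ is unchanged and $x$ is dominated by all of $T \setminus \{x\}$.
So its deletion is an application of Reduction rule~\ref{rule:dominated}.
The remaining assertions follow from the first property in Lemma~\ref{lem:nested}.
\end{proof}

\begin{remark}\label{rem:small}
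A graph on at most $r$ vertices has an $r$-colouring: label the vertices with distinct residues modulo $r$, and colour each edge with the sum of its labels.
So, for $T = V$, Lemma~\ref{lem:pendant} shows that a graph on $r+1$ vertices with at least $(r-1)/2$ non-edges has an $r$-colouring.
For even $r$ this is Plantholt's theorem~\cite{Pla81}.
Reduction rule~\ref{rule:pendant} can be read as a local version of that theorem, valid inside an arbitrary graph.
\end{remark}

\paragraph{Complexity.}
One application of Reduction rule~\ref{rule:pendant} performs polynomially many shifts.
Its post-processing uses Lemma~\ref{lem:transfer} once per shift.
For each edge at $x$, it also needs at most one exchange on a two-coloured path and at most one further use of Lemma~\ref{lem:transfer}.

\subsection{Main result}

We now apply Reduction rule~\ref{rule:pendant} from the leaves of an elimination forest to its roots.
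The virtual edges may increase the treewidth.
This does no harm, because they stay attached to pendant sets whose size we control.

\begin{theorem}\label{thm:main}
Let $G$ have maximum degree at most $r$, where $r \geq 2$, and treewidth at most $k$.
If
\[
r-k \ \geq \ 3\sqrt{(r-1)/2},
\]
then $G$ has an $r$-colouring.
Given an elimination forest of width at most $k$, such a colouring can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $j = r-k$ and $s = \lfloor j/3 \rfloor$.
The hypothesis gives $2j^2/9 \geq r-1$ and $j \geq 3$, so $s \geq 1$.

Consider a set $T$ of the current graph with $|N(T)| \leq k+1$, whose size $t$ satisfies $s < t \leq 2s$.
Then $j/3 < t \leq 2j/3$, and so $|N[T]| \leq k+1+t \leq r+1$.
Every vertex of $T$ has degree at most $k+t$.
Hence
\[
\df(T) \ \geq \ t(j-t) \ \geq \ 2j^2/9 \ \geq \ r-1,
\]
and Reduction rule~\ref{rule:pendant} applies.
By Lemma~\ref{lem:pendant} it does not enlarge $N(T)$, so we can repeat it until $|T| = s$.
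We call this {\em trimming} $T$.
Trimming a set of size at most $s$ does nothing.

We process the vertices of the elimination forest, children before parents.
The sets $D_v$ and $A_v$ always refer to the original graph.
A processed vertex $v$ is {\em active} if it is a root or its parent is unprocessed, and then $T_v$ denotes the set of vertices of $D_v$ that have not been deleted.
We maintain the following invariants.
\begin{enumerate}
\item The unprocessed vertices are all present, and they induce the same subgraph as in $G$.
\item For every active vertex $v$, we have $|T_v| \leq s$ and $N(T_v) \subseteq A_v$ in the current graph.
\end{enumerate}

Let $v$ be the next vertex, and start with $T = \emptyset$.
For each child $c$ of $v$ in turn, we add $T_c$ to $T$ and then we trim $T$.
This is possible because $|T| \leq 2s$ and, by~\eqref{eq:child}, $N(T) \subseteq A_v \cup \{v\}$.

Next we add $v$ to $T$.
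The unprocessed neighbours of $v$ lie in $A_v$ by the first invariant.
A processed neighbour of $v$ comes from a set $T_w$ with $w$ active and $v \in A_w$.
Such a vertex $w$ is a descendant of $v$, and being active it is a child of $v$.
So this neighbour is already in $T$.
It follows that $N(T) \subseteq A_v$ and $|T| \leq s+1 \leq 2s$.
We trim $T$ once more and obtain $T_v$.

All the edges modified while processing $v$ have one end in $T$, and the other end in $T$ or unprocessed.
So the other active sets are not affected, and both invariants are preserved.

At the end the active vertices are the roots, for which $A_v = \emptyset$.
Thus every component of the final graph has at most $s \leq r$ vertices, and we colour it as in Remark~\ref{rem:small}.
We have applied Reduction rule~\ref{rule:pendant} at most $|V|$ times.
Undoing these applications in reverse order gives an $r$-colouring of $G$.
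\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $a = \sqrt{k/2}$ and $j = \Delta-k \geq 3a+3$.
The function $2j^2-9j$ is increasing for $j \geq 3$.
So $2j^2-9j \geq 18a^2+9a-9 \geq 9(k-1)$, that is, $2j^2 \geq 9(\Delta-1)$.
Theorem~\ref{thm:main} applies with $r = \Delta$.
\end{proof}

The order of the term $\sqrt{k}$ is optimal, as observed in~\cite{BGL18}.
For completeness, join a clique of size $k$ to an independent set of size $j+1$.
This graph has treewidth $k$, maximum degree $\Delta = k+j$, order $\Delta+1$, and $j(j+1)/2$ non-edges.
It is overfull whenever $\Delta$ is even and $j^2 < k$.
For $k \geq 2$, one of $j = \lceil\sqrt{k}\rceil-1$ and $j = \lceil\sqrt{k}\rceil-2$ makes $\Delta$ even.

\begin{corollary}
For $k \geq 2$, the largest maximum degree of a Class~2 graph of treewidth at most $k$ lies between $k+\sqrt{k}-2$ and $k+3\sqrt{k/2}+3$.
\end{corollary}

\section{Applications}\label{sec:applications}

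\subsection{Classes defined by width parameters}

\paragraph{Chordal graphs.}
A chordal graph with clique number $\omega$ has treewidth $\omega-1$.
So Theorem~\ref{thm:main} reduces the conjecture of~\cite{FMM00} to graphs containing a clique of nearly the largest possible size.

\begin{corollary}\label{cor:chordal}
Every Class~2 chordal graph has a clique with more than $\Delta+1-3\sqrt{(\Delta-1)/2}$ vertices.
\end{corollary}

\paragraph{Pathwidth.}
The constant improves when pendant sets never have to be merged.

\begin{proposition}
Every graph of pathwidth at most $k$, where $k \geq 1$, and maximum degree $\Delta \geq k+2\sqrt{k}+1$ is Class~1.
\end{proposition}

\begin{proof}
Let $r = \Delta$, $j = r-k$ and $t = \lfloor (j+1)/2 \rfloor$.
We follow the proof of Theorem~\ref{thm:main} along a path, so that $T$ grows by one vertex at a time and $|N(T)| \leq k$.
Whenever $|T|$ reaches $t$, we have $|N[T]| \leq k+t \leq r$ and
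\[
\df(T) \ \geq \ t(j+1-t) \ = \ \lfloor (j-1)^2/4 \rfloor + j \ \geq \ k+j \ = \ r.
\]
So Reduction rule~\ref{rule:pendant} deletes a vertex of $T$.
Fewer than $t \leq r$ vertices remain at the end, and Remark~\ref{rem:small} applies.
\end{proof}

\paragraph{Vertex cover.}
The overfull examples above have a vertex cover of size $k$.
For this parameter we obtain exactly the bound conjectured in~\cite{BGL18}.

\begin{proposition}
Let $G$ have a vertex cover of size at most $k$, where $k \geq 1$, and maximum degree at most $r$.
If $r \geq k+\sqrt{k}$, then $G$ has an $r$-colouring.
\end{proposition}

\begin{proof}
We use induction on the order.
Let $I$ be the complement of the cover, and let $j = r-k$.
By Theorem~\ref{thm:vizing} we may assume that some vertex has degree $r$.
It belongs to the cover, because $r > k$, and so it has at least $j+1$ neighbours in $I$.
Therefore $\df(I) \geq (j+1)j \geq k+j = r$.
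By Lemma~\ref{lem:nested} we can make $I$ nested with Reduction rule~\ref{rule:shift}, since $I$ stays independent and its degrees stay at most $k$.
Then Reduction rule~\ref{rule:dominated} deletes a vertex of $I$, and the induction hypothesis applies.
\end{proof}

\subsection{The case of split graphs}

Split graphs can be Class~2, and a careless shift may create an overfull set.
We show that a harmless reduction is available until at most $r+3$ vertices are left.

Let $G$ be a split graph of maximum degree at most $r$, with clique $K$ and independent set $I$.
We write $\kappa = |K|$ and $q = r+1-\kappa$.
Every vertex of $K$ has at most $q$ neighbours in $I$.
We first locate the overfull sets.
That they are closed neighbourhoods goes back to~\cite{FMM00}.

\begin{lemma}\label{lem:split-overfull}
Let $W$ be an $r$-overfull set of $G$.
\begin{enumerate}
\item $W = N[v]$ for some vertex $v$ of degree $r$, and $W$ consists of $K$ and exactly $q$ vertices of $I$.
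\item Every vertex of $I \cap W$ has degree more than $\kappa/2$.
\item The degrees of the vertices of $I \setminus W$ sum to less than $\kappa/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use~\eqref{eq:overfull}.
If $1 \leq |W| \leq r$, then $r|W|-2e(W) \geq |W|(r+1-|W|) \geq r$, which is impossible.
Suppose that $|W| \geq r+2$.
Let $\kappa' = |K \cap W|$ and $q' = r+1-\kappa'$.
Then $|I \cap W| \geq q'+1$, and at most $\kappa' q'$ edges join $I \cap W$ to $K \cap W$.
Counting only the contribution of $I \cap W$, we get
\[
r|W|-2e(W) \ \geq \ r(q'+1)-\kappa' q' \ = \ r+q'(q'-1) \ \geq \ r,
\]
which is again impossible.

So $|W| = r+1$, and $W$ has fewer than $r/2$ non-edges.
Some $v \in W$ is in none of them, and then $d(v) = r$ and $N[v] = W$.
If $v \in K$, then $K \subseteq W$.
If $v \in I$, then its neighbours lie in $K$ and have degree at least $\kappa$.
This forces $\kappa = r$ and $N(v) = K$, so $K \subseteq W$ again.
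The first assertion follows.

Let $c = \sum_{x \in I \cap W}(\kappa-d(x))$.
The number of non-edges in $W$ is $c+q(q-1)/2$.
Therefore
\[
2c \ < \ r-q(q-1) \ = \ \kappa-(q-1)^2 \ \leq \ \kappa.
\]
All the terms of $c$ are nonnegative, so this gives the second assertion.
Finally, at most $q\kappa$ edges join $K$ to $I$, and exactly $q\kappa-c$ of them end in $I \cap W$.
Hence at most $c < \kappa/2$ of them end in $I \setminus W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
A graph with an overfull set is Class~2, and graphs with $\Delta \leq 1$ are Class~1.
By Lemma~\ref{lem:split-overfull}, it remains to prove the following for every $r \geq 2$: a split graph of maximum degree at most $r$ with no $r$-overfull set has an $r$-colouring.

Take a counterexample $G$ of minimum order and, subject to this, with $\sum_v d(v)^2$ maximum.
By Theorems~\ref{thm:vizing} and~\ref{thm:ch}, it has at least $r+4$ vertices.
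Equivalently, $|I| \geq q+3$.
By minimality there is no isolated vertex, so some edge joins $K$ to $I$, and $\kappa \leq r$.

Let $x,y \in I$ be any incomparable pair, and let $G^*$ be the result of {\sc Shift}$(x,y)$.
By Lemma~\ref{lem:nested}, $G^*$ is split with the same partition, its maximum degree is at most $r$, and its sum of squared degrees is larger.
It has no $r$-colouring, since Reduction rule~\ref{rule:shift} is safe.
By the choice of $G$, we conclude:
\begin{equation}\label{eq:star}
\mbox{$G^*$ has an $r$-overfull set $W$, and $|I \setminus W| = |I|-q \geq 3$.}
\end{equation}
We now choose a pair for which~\eqref{eq:star} fails.
Let $x_1,x_2$ be two vertices of smallest degree in $I$, with $d(x_1) \leq d(x_2)$.
We write $d$ for degrees in $G$ and $d^*$ for degrees in $G^*$.

\begin{enumerate}
\item {\em The vertices $x_1,x_2$ are incomparable.}
We apply {\sc Shift}$(x_1,x_2)$, so that
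\[
d^*(x_1) \ \leq \ d^*(x_2) \ \leq \ d(x_1)+d(x_2).
\]
Let $W$ be as in~\eqref{eq:star}, and apply Lemma~\ref{lem:split-overfull} to $G^*$.
If $x_2 \notin W$, then $d^*(x_1) \leq d^*(x_2) < \kappa/2$, and so $x_1 \notin W$ as well.
But then $W$ is already $r$-overfull in $G$.
Hence $x_2 \in W$, which gives $d(x_1)+d(x_2) > \kappa/2$.

The set $I \setminus W$ contains two vertices other than $x_1$ and $x_2$.
Their degrees were not changed by the shift, so each is at least $d(x_2)$.
These two degrees sum to more than $\kappa/2$, contradicting the third assertion of Lemma~\ref{lem:split-overfull}.

\item {\em The vertices $x_1,x_2$ are comparable.}
Then $x_2$ dominates $x_1$.
By minimality $G \setminus x_1$ has an $r$-colouring, so Reduction rule~\ref{rule:dominated} cannot apply with $Y = \{x_2\}$.
Thus $\df(x_1)+\df(x_2) \leq r-2$, that is, $d(x_1)+d(x_2) \geq r+2$.
In particular $d(x_2) > \kappa/2$.

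Let $u$ be a neighbour of $x_1$.
Since $u$ has at most $q$ neighbours in $I$, some $y \in I$ is not adjacent to $u$.
Then $y$ does not dominate $x_1$.
As $d(x_1) \leq d(y)$, the two vertices are incomparable.
After {\sc Shift}$(x_1,y)$, every vertex of $I \setminus \{x_1\}$ has degree at least $d(x_2) > \kappa/2$.
By Lemma~\ref{lem:split-overfull}, every $r$-overfull set of $G^*$ contains all these vertices, contradicting~\eqref{eq:star}.
\end{enumerate}
So there is no counterexample.
\end{proof}

\begin{corollary}
The chromatic index of a split graph can be computed in linear time.
\end{corollary}

\begin{proof}
The case $\Delta \leq 1$ is trivial, so let $r = \Delta \geq 2$.
A partition $(K,I)$ can be found in linear time~\cite{HaS81}.
Let $d_1 \geq d_2 \geq \cdots$ be the degrees in $I$.
There are at least $q$ of them, since the graph has at least $\Delta+1$ vertices.
By Theorem~\ref{thm:split} and Lemma~\ref{lem:split-overfull}, the graph is Class~2 if and only if $\Delta$ is even and $\binom{\kappa}{2}+d_1+\cdots+d_q > \Delta^2/2$.
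\end{proof}

\section{Open problems}\label{sec:open}

The constant in the conjecture of Bruhn, Gellert and Lang remains open.
We lose part of it because our normal form forgets that the interior of a pendant set had small treewidth.
There is also a second difficulty.
With $j = \Delta-k$, the first $j$ vertices of an elimination ordering are only guaranteed a total deficiency of $j(j+1)/2$.
At the conjectured threshold this is about $\Delta/2$, half of what our rules need.
A proof of the exact bound may therefore have to use two ends of the decomposition together.

The conjecture of de Figueiredo, Meidanis and de Mello also remains open for general chordal graphs.
By Corollary~\ref{cor:chordal}, a counterexample contains a clique of size $\Delta-{\cal O}(\sqrt{\Delta})$.
A pendant clique of this size can force the edges leaving it to receive distinct colours.
Pruning it would leave a vertex with multiple edges, to which our rules would have to be extended.

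Finally, does Theorem~\ref{thm:tw} hold, possibly with a larger constant, for $k$-degenerate graphs?

\small
\begin{thebibliography}{99}

\bibitem{AMM15}
S.~M. de~Almeida, C.~P. de~Mello, and A.~Morgana.
Edge-coloring of split graphs.
{\em Ars Combinatoria}, 119:363--375, 2015.

\bibitem{Bod98}
H.~L. Bodlaender.
A partial $k$-arboretum of graphs with bounded treewidth.
{\em Theoretical Computer Science}, 209:1--45, 1998.

\bibitem{BGL18}
H.~Bruhn, L.~Gellert, and R.~Lang.
Chromatic index, treewidth and maximum degree.
{\em Electronic Journal of Combinatorics}, 25(2), 2018.

\bibitem{CFK95}
B.-L. Chen, H.-L. Fu, and M.~T. Ko.
Total chromatic number and chromatic index of split graphs.
{\em Journal of Combinatorial Mathematics and Combinatorial Computing}, 17:137--146, 1995.

\bibitem{CFS26}
G.~Chen, F.~Folz, and S.~Shan.
Sharp bounds for the Overfull Conjecture in graphs and multigraphs.
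arXiv:2611.32763, 2026.

\bibitem{CMS26}
G.~Chen, J.~McDonald, and S.~Shan.
Towards the Overfull Conjecture II.
arXiv:2607.02270, 2026.

\bibitem{ChH89}
A.~G. Chetwynd and A.~J.~W. Hilton.
The edge-chromatic class of graphs with maximum degree at least $|V|-3$.
{\em Annals of Discrete Mathematics}, 41:91--110, 1989.

\bibitem{DuP18}
G.~Ducoffe and A.~Popa.
The use of a pruned modular decomposition for Maximum Matching algorithms on some graph classes.
arXiv:1804.09407, 2018.

\bibitem{FMM00}
C.~M.~H. de~Figueiredo, J.~Meidanis, and C.~P. de~Mello.
Local conditions for edge-coloring.
{\em Journal of Combinatorial Mathematics and Combinatorial Computing}, 32:79--91, 2000.

\bibitem{GLPR19}
E.~Galby, P.~T. Lima, D.~Paulusma, and B.~Ries.
Classifying $k$-edge colouring for $H$-free graphs.
{\em Information Processing Letters}, 146:39--43, 2019.

\bibitem{HaS81}
P.~L. Hammer and B.~Simeone.
The splittance of a graph.
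{\em Combinatorica}, 1:275--284, 1981.

\bibitem{Hil84}
A.~J.~W. Hilton.
Hamiltonian decompositions of complete graphs.
{\em Journal of Combinatorial Theory, Series B}, 36:125--134, 1984.

\bibitem{Hol81}
I.~Holyer.
The NP-completeness of edge-coloring.
{\em SIAM Journal on Computing}, 10(4):718--720, 1981.

\bibitem{Joh85}
D.~S. Johnson.
The NP-completeness column: an ongoing guide.
{\em Journal of Algorithms}, 6(3):434--451, 1985.

\bibitem{Kel81}
A.~K. Kelmans.
On graphs with randomly deleted edges.
{\em Acta Mathematica Academiae Scientiarum Hungaricae}, 37:77--88, 1981.

\bibitem{OMS98}
C.~Ortiz, N.~Maculan, and J.~L. Szwarcfiter.
Characterizing and edge-colouring split-indifference graphs.
{\em Discrete Applied Mathematics}, 82:209--217, 1998.

\bibitem{Pla81}
M.~Plantholt.
The chromatic index of graphs with a spanning star.
{\em Journal of Graph Theory}, 5:45--53, 1981.

\bibitem{Sha23}
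S.~Shan.
Towards the Overfull Conjecture.
arXiv:2308.16808, 2023.

\bibitem{Viz64}
V.~G. Vizing.
On an estimate of the chromatic class of a $p$-graph.
{\em Diskretnyi Analiz}, 3:25--30, 1964.

\bibitem{Viz65}
V.~G. Vizing.
Critical graphs with given chromatic class.
{\em Diskretnyi Analiz}, 5:9--17, 1965.

\end{thebibliography}

\end{document}
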